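\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf Convergence and accuracy of iterated INLA for non-linear SPDE models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iterated INLA fits latent fields governed by non-linear stochastic partial differential equations (SPDEs) by repeatedly linearising the dynamics. Its Type II update has been justified as an approximate Gauss--Newton method, most recently for non-Gaussian observations, but without an error bound or a convergence theorem for unknown parameters. We give the error of this approximation exactly. When data with information of order $n$ agree with the dynamics, we prove local convergence for every damping parameter. The limit is within $O(n^{-1})$ of a local minimiser of the exact objective, and the fitted joint posterior is within $O(n^{-1/2})$ of the exact posterior in total variation. Both rates are optimal, and the parameters need not be identifiable. When data and dynamics disagree, we find the sharp asymptotic damping threshold. Unconditional convergence is false: in a logistic growth model with Poisson counts and strictly convex costs, the iteration fails to converge from almost every starting point, whatever the damping parameter. A corrected rule converges from every starting point for every analytic negative log-likelihood that is bounded below.
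\end{abstract}

\section{Introduction}

The SPDE approach \citep{Lindgren2011} turns a linear differential equation into a Gaussian prior with a sparse precision matrix, which can then be fitted by integrated nested Laplace approximation \citep[INLA;][]{Rue2009}. Models of population growth or fluid flow are non-linear and do not give Gaussian priors. \citet{Anderka2024} proposed to linearise such a model about a trial field, run INLA, move the trial field, and repeat. \citet{Blackman2026} extended this scheme to two spatial dimensions and non-Gaussian observations, and applied it to the spread of an invasive species.

The theoretical support for the scheme concerns its Type II update. \citet{Anderka2024} showed that, for Gaussian observations, this update is an approximate Gauss--Newton method for minimising $\mathbb{E}\{-\log p(u\mid y,\theta)\}$, where the expectation is over the parameters $\theta$. The main theoretical result of \citet{Blackman2026} is the same statement for observation models with an adequate Laplace approximation. Both statements are qualitative. They do not say how large the error is, whether the iteration converges, or how close its output is to the posterior of the non-linear model.

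\subsection{Iterated linearisation}

With known parameters the scheme is a generalised Gauss--Newton method, for which line searches give global convergence results \citep[e.g.,][]{Aravkin2013}. With unknown parameters, the weights in the expectation are recomputed from each linearised model, so the objective changes at every step. The same structure occurs in non-linear mixed models \citep{Lindstrom1990}, penalised quasi-likelihood \citep{Breslow1993}, performance-oriented iteration \citep{Gu1992} and \texttt{inlabru} \citep{Lindgren2024}. \citet{Wood2008,Wood2011} pointed out that indirect schemes of this kind need not converge, and avoided the problem by fitting the field separately at each parameter value. Our corrected rule borrows that idea.

Error bounds for a single Laplace approximation in the small-noise limit are given by \citet{Schillings2020} and \citet{Helin2022}, and \citet{Gaudlitz2026} prove a function-space version for non-linear PDE operators. These results concern one Gaussian centred at the exact mode. Iterated INLA returns a mixture of Gaussians whose components share a linearisation point, and that point depends on the mixture.

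\subsection{Contribution}

Theorem~\ref{thm:exact} replaces the Gauss--Newton approximation by an identity, and shows that its error vanishes for all priors only when the log-likelihood is quadratic. Theorem~\ref{thm:accuracy} proves convergence of the unmodified iteration, with optimal error bounds against the exact non-linear model. Theorem~\ref{thm:damping} determines how much damping is needed when the model does not fit the data.

One would most like to know that sufficient damping always gives convergence. Theorem~\ref{thm:counter} disproves this within the logistic growth model of \citet{Blackman2026}, for both of the published update rules and for Poisson or Gaussian data. Proposition~\ref{prop:universal} shows that the Type II update can in fact reproduce an arbitrary smooth map. Theorem~\ref{thm:global} restores global convergence by changing the rule.

Section~\ref{sec:methods} states the general results and Section~\ref{sec:logistic} treats logistic growth. All proofs are in the Supplementary Material at the end of the paper.

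\section{Methods}\label{sec:methods}

\subsection{The non-linear model}

After discretisation the field is a vector $u\in\R^N$, and the model is
\begin{equation}\label{eq:model}
\theta\sim\pi,\qquad F_\theta(u)\mid\theta\sim N(0,n^{-1}I),\qquad -\log p(y\mid u,\theta)=n\,\ell_\theta(u).
\end{equation}
Here $\theta\in\Theta\subset\R^d$, and $F_\theta$ is the discretised differential operator multiplied by a square root of the noise precision. The factor $n$ measures information; $n=1$ gives the general model. We assume that $F$ and $\ell$ are smooth in $(u,\theta)$, that $\ell$ is bounded below, and that each $F_\theta$ is a diffeomorphism of $\R^N$, with Jacobian $L_\theta$. Except in Theorem~\ref{thm:global}, $\ell_\theta$ is convex.

Write $J_\theta(u)=\frac12|F_\theta(u)|^2+\ell_\theta(u)$ for the cost, known in data assimilation as the weak-constraint 4D-Var cost. The exact posterior is
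\[
\Pi(du,d\theta)\propto|\det L_\theta(u)|\,e^{-nJ_\theta(u)}\,du\,\pi(d\theta).
\]
Up to a constant, the exact objective $n^{-1}\mathbb{E}\{-\log p(u\mid y,\theta)\}$ is
\[
\E(u)=\int\big\{J_\theta(u)-n^{-1}\log|\det L_\theta(u)|\big\}\,\Pi(d\theta).
\]
The earlier papers omit the determinant. The upper bounds below hold with or without it.

\subsection{Iterated INLA}

Linearising about a point $z$ gives
\[
F_\theta(u;z)=F_\theta(z)+L_\theta(z)(u-z),\qquad J_\theta(u;z)=\tfrac12|F_\theta(u;z)|^2+\ell_\theta(u).
\]
The function $J_\theta(\cdot\,;z)$ is strongly convex. Let $\mu_\theta(z)$ be its minimiser and $m_\theta(z)$ its minimum, and put
\[
P_\theta(z)=L_\theta(z)^\top L_\theta(z)+\nabla^2\ell_\theta(\mu_\theta(z)),\qquad
\rho_\theta(z)=\frac{|\det L_\theta(z)|}{\{\det P_\theta(z)\}^{1/2}}.
\]
INLA approximates the law of $u$ given $(y,\theta)$ by $N(\mu_\theta,(nP_\theta)^{-1})$, and the law of $\theta$ given $y$ by
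\begin{equation}\label{eq:weights}
w_z(d\theta)\propto\rho_\theta(z)\,e^{-n\,m_\theta(z)}\,\pi(d\theta).
\end{equation}
A prior with finite support represents a fixed set of integration nodes.

We also consider \emph{adaptive nodes}. Suppose that \eqref{eq:weights} has a density $\tilde p$ with mode $\hat\theta$, and let $\Sigma^{-1}=-\nabla^2\log\tilde p(\hat\theta)$. Fix finitely many $t_k\in\R^d$ and $\Delta_k>0$ with $\sum_k\Delta_ke^{-|t_k|^2/2}t_k=0$. Then $w_z$ is replaced by weights proportional to $\Delta_k\tilde p(\theta_k)$ at the nodes $\theta_k=\hat\theta+\Sigma^{1/2}t_k$. This covers the empirical Bayes strategy, symmetric grids and central composite designs.

The Type II update with damping $\gamma\in(0,1]$ is
\begin{equation}\label{eq:typeII}
z\leftarrow(1-\gamma)z+\gamma T(z),\qquad T(z)=\bar P^{-1}\!\int P_\theta\mu_\theta\,dw_z,\qquad \bar P=\int P_\theta\,dw_z .
\end{equation}
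The Type I update uses $\int\mu_\theta\,dw_z$ in place of $T(z)$.

\subsection{The exact form of the Type II update}

Let $\bar J=\int J_\theta\,dw_z$ be the averaged cost, with the weights held fixed under differentiation. Define
\[
R_\theta=\nabla\ell_\theta(z)-\nabla\ell_\theta(\mu_\theta)-\nabla^2\ell_\theta(\mu_\theta)(z-\mu_\theta),\qquad \bar R=\int R_\theta\,dw_z .
\]

\begin{theorem}\label{thm:exact}
\begin{enumerate}
\item[(a)] For every $z$,
\begin{equation}\label{eq:identity}
T(z)-z=-\bar P^{-1}\{\nabla\bar J(z)-\bar R\}.
\end{equation}
If $\nabla^2\ell_\theta$ is $\beta$-Lipschitz between $z$ and $\mu_\theta$, then $|R_\theta|\le\frac12\beta|z-\mu_\theta|^2$.
\item[(b)] Let $\ell(u)=\sum_i(a_ie^{u_i}-b_iu_i)$ with all $a_i>0$. At a fixed point $z$ of $T$, every coordinate of $\nabla\bar J(z)$ is non-negative, and $\nabla\bar J(z)=0$ only if $\mu_\theta(z)=z$ for $w_z$-almost every $\theta$.
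\item[(c)] Fix $\ell$, not depending on $\theta$. The fixed points of $T$ are stationary for $\bar J$ in every model with two nodes and affine $F_\theta$ if and only if $\ell$ is a polynomial of degree at most two.
\end{enumerate}
\end{theorem}

The likelihood in (b) covers Poisson counts and the discretised log Gaussian Cox process of \citet{Simpson2016}. For these models a Type II fixed point is not stationary unless all nodes agree on the mode. The derivation in \citet{Blackman2026} does not distinguish between evaluating the likelihood derivatives at $z$ and at $\mu_\theta$, and $\bar R$ is the resulting discrepancy.

\subsection{Convergence when the data agree with the dynamics}

Let $\Theta$ be compact, let $\ell$ not depend on $\theta$, and use the weights \eqref{eq:weights}. Both $\ell$ and $\pi$ may depend on $n$. Fix a field $u_*$, to be thought of as the noise-free trajectory, and put $r_\theta=|F_\theta(u_*)|$. Add a constant to $\ell$ so that $\ell(u_*)=0$. We assume that the following hold for a constant $M$.
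\begin{enumerate}
\item[(H1)] $\ell\ge-M/n$, and the derivatives of $\ell$ up to order three are bounded on compact sets, uniformly in $n$.
\item[(H2)] $J_\theta(u)$ and $J_\theta(u;u_*)$ are at least $r_\theta^2/M-M/n$, for all $u$ and $\theta$.
\item[(H3)] $\pi\{r_\theta\le2t\}\le M\,\pi\{r_\theta\le t\}$ for all $t\ge n^{-1/2}$.
\end{enumerate}
Condition (H1) says that the likelihood ratio against $u_*$ is bounded. Condition (H2) says that the data detect any change of parameters that moves the trajectory; the field need not be observed everywhere. Condition (H3) says that the prior does not avoid the parameters that fit. The posterior of $\theta$ may be multimodal, and it need not concentrate at a point. In particular, the noise scale may be unknown.

\begin{theorem}\label{thm:accuracy}
Under (H1)--(H3) there are constants $C$, $n_0$ and a closed ball $U$ centred at $u_*$ such that the following hold for $n\ge n_0$.
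\begin{enumerate}
\item[(a)] $T$ has exactly one fixed point $z_n$ in $U$. The iteration \eqref{eq:typeII} converges to $z_n$ from every point of $U$, for every $\gamma\in(0,1]$. For $\gamma=1$, after $O(\log\log n)$ steps each further step multiplies the error by at most $Cn^{-1/2}$.
\item[(b)] $\E$ has a unique minimiser $u_n$ in $U$, and $|z_n-u_n|\le C/n$.
\item[(c)] The INLA approximation at $z_n$ to the joint posterior of $(u,\theta)$ is within $Cn^{-1/2}$ of $\Pi$ in total variation.
\end{enumerate}
The orders $n^{-1}$ and $n^{-1/2}$ in (b) and (c) cannot be improved.
\end{theorem}

\subsection{The choice of damping}

We now allow the best-fitting field to leave a residual that does not shrink with $n$. Let $\Theta$ be compact, let $\pi$ have a smooth positive density, let $\ell$ and $\pi$ not depend on $n$, and use adaptive nodes. Suppose that $J_\theta(u)$ has a unique minimiser $(u_*,\theta_*)$, with $\theta_*$ interior and with positive definite Hessian
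\[
\begin{pmatrix}H&B\\B^\top&E\end{pmatrix}
\]
in $(u,\theta)$. Suppose also that $\theta\mapsto m_\theta(u_*)$ has a unique minimiser $\theta^\dagger$, which is interior and non-degenerate. Put
\[
P=P_{\theta_*}(u_*),\qquad \tilde H=H-BE^{-1}B^\top,\qquad \tilde P=P-BE^{-1}B^\top.
\]

\begin{theorem}\label{thm:damping}
There is a neighbourhood $U$ of $u_*$ such that the following hold for large $n$.
\begin{enumerate}
\item[(a)] If $\theta^\dagger\ne\theta_*$, then $T$ has no fixed point in $U$.
\item[(b)] If $\theta^\dagger=\theta_*$, then $T$ has exactly one fixed point $z_n$ in $U$, and it is within $O(n^{-1})$ of the minimiser of $\E$ in $U$. The matrices $\tilde P$ and $\tilde H$ are positive definite, and
\[
DT(z_n)=I-\tilde P^{-1}\tilde H+O(n^{-1}).
\]
\end{enumerate}
In case (b), let $\lambda_{\max}$ be the largest eigenvalue of $\tilde P^{-1}\tilde H$. For fixed $\gamma<2/\lambda_{\max}$ and large $n$, the iteration converges geometrically from a neighbourhood of $u_*$ that does not depend on $n$. For fixed $\gamma>2/\lambda_{\max}$ and large $n$, $z_n$ is linearly unstable.
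\end{theorem}

A Gauss--Newton method for the averaged cost with fixed weights would be governed by $P^{-1}H$. The Schur complements appear because the weights respond to $z$. Since $\tilde H-\tilde P=H-P$ and $\tilde P\preceq P$, this response can only increase the damping required.

\subsection{A globally convergent rule}

Smoothness of the model and unimodality of $\tilde p$ place no restriction on the behaviour of the Type II update.

\begin{proposition}\label{prop:universal}
Let $g:\R^d\to\R^d$ be smooth. There is a model with a Gaussian prior on $\theta\in\R^d$, one Gaussian observation and a field in $\R^{d+2}$ with the following properties. At each $z=(x,0,0)$, $\tilde p$ is the $N(g(x),I/3)$ density and $T(z)=(g(x),0,0)$, under exact integration or any choice of adaptive nodes. There are no fixed points outside this subspace.
\end{proposition}

For example, $g(x)=x+1$ gives a model with no fixed point at all. A globally convergent method must therefore give up computing the weights at the shared linearisation point.

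Fix nodes $\theta_k$ with prior masses $\pi_k$, and write $J_k$ for $J_{\theta_k}$, and similarly $F_k$, $L_k$, $\ell_k$. For fixed weights $w_k$, let $\bar J=\sum_kw_kJ_k$ and let $S(z)$ be a continuous positive definite matrix function. The \emph{corrected update} is
\begin{equation}\label{eq:corrected}
z\leftarrow z-\gamma S(z)^{-1}\nabla\bar J(z),
\end{equation}
where $\gamma$ is the largest of $1,\frac12,\frac14,\dots$ that lowers $\bar J$ by at least $\frac14\gamma\nabla\bar J^\top S^{-1}\nabla\bar J$. For convex likelihoods one may take $S=\bar P$. By \eqref{eq:identity}, this is the Type II update with $\bar R$ subtracted from $\int P_\theta\mu_\theta\,dw$. For general likelihoods one may take $S=\sum_kw_kS_k$, where $S_k=L_k^\top L_k+[\nabla^2\ell_k]_+$ and $[\cdot]_+$ sets negative eigenvalues to zero.

The \emph{corrected rule} has two stages. First, give each node its own point $z_k$, apply \eqref{eq:corrected} to $J_k$ alone, and set
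\begin{equation}\label{eq:nodeweights}
w_k\propto\pi_k\,|\det L_k(z_k)|\,\{\det S_k(z_k)\}^{-1/2}e^{-nJ_k(z_k)}.
\end{equation}
Second, hold these weights fixed and apply \eqref{eq:corrected} to $\bar J$.

\begin{theorem}\label{thm:global}
Let each $F_k$ be a real-analytic diffeomorphism, and let each $\ell_k$ be real-analytic and bounded below, but not necessarily convex. From every starting point, each $z_k$ converges to a stationary point of $J_k$, and the weights \eqref{eq:nodeweights} converge. For any fixed weights, including the limiting ones, the second stage converges from every starting point to a stationary point of $\bar J$.
\end{theorem}

For convex $\ell_k$, the limiting weights are the INLA weights with each node linearised at its own limit point. The theorem also covers the zero-inflated Poisson likelihood used by \citet{Blackman2026}, which is not log-concave. Once the weights are separated from $z$, the proof is a standard application of \citet{Absil2005}.

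\section{Application to the Logistic Growth Equation}\label{sec:logistic}

Consider a population density $e^v$ with growth rate $\alpha>0$, carrying capacity $K>0$ and dispersal coefficient $\xi\ge0$, subject to multiplicative noise. On the log scale,
\[
\partial_tv-\alpha+(\alpha/K)e^v-\xi e^{-v}\nabla^2e^v=\sigma W .
\]
Take a finite element mesh with lumped masses $\omega_i>0$ and a stiffness matrix $G$ that has zero row sums and non-positive off-diagonal entries. A triangulation without obtuse angles has this property under Neumann boundary conditions. Backward Euler with step $h$ gives the residuals
\begin{equation}\label{eq:logistic}
f_{t,i}(v)=\frac{v_{t,i}-v_{t-1,i}}h-\alpha+\frac\alpha Ke^{v_{t,i}}+\frac\xi{\omega_i}\sum_jG_{ij}e^{v_{t,j}-v_{t,i}},\qquad t\ge2,
\end{equation}
together with $f_1(v)=v_1-\bar v$ for a given initial mean $\bar v$. We set $F_\theta=Q_\theta^{1/2}f$, where the noise precision $Q_\theta$ is positive definite and smooth in $\theta$. For $\xi=0$ this is the discretisation of \citet{Blackman2026}. For $\xi>0$ they hold the term $|\nabla v|^2$ fixed at the linearisation point, whereas we use the full Jacobian of \eqref{eq:logistic}.

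\begin{proposition}\label{prop:diffeo}
For every such mesh and every $h>0$, $F_\theta$ is a real-analytic diffeomorphism.
\end{proposition}

Theorem~\ref{thm:global} therefore applies to this model with Poisson, zero-inflated Poisson or point pattern data, without any condition on the time step or the parameter values.

\subsection{Counts generated by the model}

\begin{corollary}\label{cor:logistic}
Let $\theta=(\alpha,\alpha/K,\xi,\sigma)$ have a prior density that is bounded above and away from zero on a compact box in $(0,\infty)^4$. Draw the field $v$ from \eqref{eq:model} at a point $\theta_*$ of the box. At every space-time node $j$, draw a count $y_j\sim\mathrm{Poisson}(na_je^{v_j})$, where $a_j>0$. For each $\beta>0$ there are $C$, $n_0$ and $U$ such that, for $n\ge n_0$ and with probability at least $1-\beta$, conclusions (a)--(c) of Theorem~\ref{thm:accuracy} hold and the starting point $z_j=\log(y_j/(na_j))$ lies in $U$.
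\end{corollary}

\subsection{A counterexample for every damping}

\begin{theorem}\label{thm:counter}
There is a logistic growth model with two mesh nodes, no dispersal, one time step from a known initial state, Poisson counts and two candidate values of $K$, for which the following hold.
\begin{enumerate}
\item[(a)] Both costs $J_\theta$ are strictly convex on $\R^2$.
\item[(b)] $T$ has exactly one fixed point $z_*$, and both eigenvalues of $DT(z_*)-I$ have positive real part.
\item[(c)] Take any damping parameters $\gamma_l\in(0,1]$ with $\sum_l\gamma_l=\infty$. The Type II iteration converges only if an iterate equals $z_*$ exactly. For each given sequence $(\gamma_l)$, the starting points for which this happens form a Lebesgue null set.
\end{enumerate}
The information $n$ can be taken arbitrarily large. Such models also exist with Gaussian observations, for the Type I update, and for the Type II update with $\bar R$ removed from \eqref{eq:identity}.
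\end{theorem}

In this example one mesh node reinforces whichever value of $K$ currently has more weight, while the other opposes it and responds more slowly. The opposing node makes the fixed point unique, and its delay makes the fixed point unstable. Damping slows both nodes equally, so it cannot help. The Laplace approximation is not the cause, since it is exact for the linearised Gaussian version. The prior odds are tuned to $n$, so the example shows what can happen and not what is typical.

\section{Conclusion}

For informative data that agree with the dynamics, the Gauss--Newton interpretation of the Type II update can be strengthened to convergence and asymptotically exact inference. It cannot be strengthened to unconditional convergence, because the weights feed back into the linearisation point. Removing that feedback, together with the term $\bar R$, gives a rule that always converges.

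\subsection{Limitations}

Theorems~\ref{thm:accuracy} and~\ref{thm:damping} are local in the starting point, and their constants depend on the mesh. Theorem~\ref{thm:global} gives a stationary point, which need not be a global minimiser. Throughout, the Gaussian approximations are centred at the mode, so the further mean corrections available in \texttt{R-INLA} are not covered.

\subsection{Future Research}

We have not obtained bounds that are uniform under mesh refinement. It would also be useful to quantify the error when the number of sites grows while the information per site stays fixed, as in many ecological surveys.

\bigskip
\begin{center}
{\large\bf SUPPLEMENTARY MATERIAL}
\end{center}

\section*{S1\quad The exact form of the update}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(a) Fix $\theta$ and drop it from the notation, with $F$ and $L$ evaluated at $z$. The mode satisfies
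\[
L^\top\{F+L(\mu-z)\}+\nabla\ell(\mu)=0.
\]
Subtracting this from $\nabla J(z)=L^\top F+\nabla\ell(z)$ gives $\nabla J(z)=-P(\mu-z)+R$. Integration against $w_z$ gives \eqref{eq:identity}. The bound on $R$ is Taylor's theorem for $\nabla\ell$.

(b) At a fixed point, $\nabla\bar J(z)=\bar R$. Here
\[
R_{\theta,i}=a_ie^{\mu_{\theta,i}}\big\{e^{z_i-\mu_{\theta,i}}-1-(z_i-\mu_{\theta,i})\big\}\ge0,
\]
with equality only if $\mu_{\theta,i}=z_i$.

(c) If $\ell$ is quadratic then $R=0$. Conversely, take any $\mu_0,\mu_1\in\R^N$ and put $F_k(u)=u-\mu_k-\nabla\ell(\mu_k)$ for $k=0,1$. The modes are $\mu_0$ and $\mu_1$. Neither they, nor the $P_k$, nor the weights depend on $z$. The prior can be chosen to give any weights $(1-w,w)$ with $0<w<1$, and the fixed point is then $z_w=\mu_0+O(w)$.

Stationarity means that $(1-w)R_0+wR_1=0$ at $z_w$. Since $R_0=O(w^2)$ there, dividing by $w$ and letting $w\to0$ gives
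\[
\nabla\ell(\mu_0)=\nabla\ell(\mu_1)+\nabla^2\ell(\mu_1)(\mu_0-\mu_1).
\]
As $\mu_0$ is arbitrary, $\nabla\ell$ is affine.
\end{proof}

\section*{S2\quad Convergence and accuracy}

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
Put $\eps=n^{-1/2}$, and let $U$ have radius $\delta_0\le1$, which we decrease finitely many times. For $z\in U$ write $\delta=|z-u_*|$ and $\eta=\eps+\delta^2$. Positive constants $c,C$ may change between lines, but do not depend on $n$, $\theta$ or $z$. We write $r$ for $r_\theta$, which is bounded on $\Theta$. Applying (H1) at distance $\eps$ from $u_*$ in the direction of steepest descent gives $|\nabla\ell(u_*)|\le C\eps$.

\medskip\noindent\emph{Step 1: the modes.} Taylor's theorem gives
\begin{equation}\label{eq:linres}
F_\theta(u;z)=F_\theta(u_*)+L_\theta(z)(u-u_*)+O(\delta^2).
\end{equation}
The function $J_\theta(\cdot\,;z)$ is uniformly strongly convex, and its gradient at $u_*$ is $O(r+\eta)$. Hence
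\begin{equation}\label{eq:mode}
|\mu_\theta-u_*|\le C(r+\eta).
\end{equation}
The modes thus lie in a fixed compact set, so $cI\preceq P_\theta\preceq CI$ and $c\le\rho_\theta\le C$.

By \eqref{eq:linres} and \eqref{eq:mode}, the vectors $F_\theta(\mu_\theta;z)$ and $F_\theta(\mu_\theta;u_*)$ are $O(r+\eta)$ and differ by $O(\eta+\delta_0r)$. So (H2) gives
\[
m_\theta(z)\ge r^2/M-M\eps^2-C(r+\eta)(\eta+\delta_0r).
\]
Also $m_\theta(z)\le J_\theta(u_*;z)$. For small $\delta_0$ it follows that
\begin{equation}\label{eq:mbounds}
cr^2-C\eta^2\le m_\theta(z)\le C(r^2+\eta^2).
\end{equation}

\medskip\noindent\emph{Step 2: the weights.} We use a shell argument familiar from posterior contraction theory \citep{Ghosal2000}. Iterating (H3) gives
\begin{equation}\label{eq:doubling}
\pi\{r\le jt\}\le Cj^C\pi\{r\le t\}\qquad(j\ge1,\ t\ge\eps).
\end{equation}
In particular $\pi\{r\le\eps\}\ge c\eps^C$. Bound the normalising constant of $w_z$ from below by integrating over $\{r\le\eta\}$. Then \eqref{eq:mbounds} and \eqref{eq:doubling} give
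\[
w_z\{j\eta<r\le(j+1)\eta\}\le C(j+1)^C\exp\{(C-cj^2)n\eta^2\}.
\]
Since $n\eta^2\ge1$, this is at most $C(j+1)^Ce^{-cj^2/2}$ once $j$ exceeds a constant. Therefore
\begin{equation}\label{eq:moments}
\int r^p\,dw_z\le C\eta^p\qquad(p=1,2,3).
\end{equation}
With \eqref{eq:mode}, this shows that for some constant $C_1$,
\begin{equation}\label{eq:quadratic}
|T(z)-u_*|\le C_1(\eps+\delta^2).
\end{equation}

Take $\delta_0\le1/(4C_1)$, and let $U_n$ be the closed ball of radius $4C_1\eps$ about $u_*$. For large $n$ it lies in $U$, and $T(U_n)\subset U_n$. On $U\setminus U_n$ we have $|T(z)-u_*|\le\delta/2$, so a damped step multiplies $\delta$ by at most $1-\gamma/2$. Every orbit in $U$ therefore enters $U_n$ and stays there.

For $\gamma=1$, \eqref{eq:quadratic} shows that $2C_1\delta$ is at least squared at each step while $\delta^2\ge\eps$. Once $\delta^2<\eps$, the next iterate is in $U_n$. Entry thus takes $O(\log\log n)$ steps.

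\medskip\noindent\emph{Step 3: contraction.} Let $z\in U_n$, so that $\eta\le C\eps$, and put $s=r+\eps$. The vectors $\mu_\theta-z$, $\mu_\theta-T(z)$ and $F_\theta(\mu_\theta;z)$ are all $O(s)$. The derivative of $F_\theta(u;z)$ with respect to $z$ in a direction $x$ is $F_\theta''(z)[u-z,x]$. The envelope theorem and differentiation of the mode equation give
\begin{align*}
\partial_zm_\theta[x]&=F_\theta(\mu_\theta;z)^\top F_\theta''[\mu_\theta-z,x],\\
P_\theta\,\partial_z\mu_\theta[x]&=-F_\theta''[x,\cdot]^\top F_\theta(\mu_\theta;z)-L_\theta^\top F_\theta''[\mu_\theta-z,x].
\end{align*}
Hence $\partial_zm_\theta=O(s^2)$ and $\partial_z\mu_\theta=O(s)$. It follows that $\partial_zP_\theta$ and $\partial_z\log\rho_\theta$ are $O(1)$. Differentiating $\int P_\theta(\mu_\theta-T)\rho_\theta e^{-nm_\theta}d\pi=0$ gives
\[
\bar P\,DT=\int\Big\{P_\theta\,\partial_z\mu_\theta+(\partial_zP_\theta)(\mu_\theta-T)+P_\theta(\mu_\theta-T)\,\partial_z(\log\rho_\theta-nm_\theta)\Big\}dw_z .
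\]
By \eqref{eq:moments}, $\|DT\|\le C\int(s+ns^3)\,dw_z\le C\eps$. So $T$ and all its damped versions are contractions of $U_n$ for large $n$. This proves (a).

\medskip\noindent\emph{Step 4: total variation.} Take $z=z_n$. With respect to $du\,\pi(d\theta)$, the exact and approximate posteriors have unnormalised densities
\begin{align*}
\varphi&=|\det L_\theta(u)|\,e^{-nJ_\theta(u)},\\
\tilde\varphi&=|\det L_\theta(z)|\exp\{-nm_\theta-\tfrac n2(u-\mu_\theta)^\top P_\theta(u-\mu_\theta)\}.
\end{align*}
Put $q=s+|u-u_*|$ and $Z=\int\tilde\varphi$. By \eqref{eq:mode} and \eqref{eq:mbounds}, $\tilde\varphi\le Ce^{-cnq^2}$ everywhere, and $\tilde\varphi\ge c$ when $r\le\eps$ and $|u-u_*|\le\eps$. Thus
\[
Z\ge c\eps^N\pi\{r\le\eps\}\ge c\eps^C.
\]

The inverses $F_\theta^{-1}$ are Lipschitz on bounded sets, uniformly over the compact set $\Theta$. Hence $|F_\theta(u)|+r\ge c\min(|u-u_*|,1)$. Averaging (H2) with the bound $J_\theta\ge\frac12|F_\theta|^2-M\eps^2$ from (H1) now gives
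\[
J_\theta(u)\ge c\big\{|F_\theta(u)|^2+r^2+\min(|u-u_*|,1)^2\big\}-C\eps^2.
\]
So $\varphi\le Ce^{-cnq^2}$ for $|u-u_*|\le1$. The change of variables $u\mapsto F_\theta(u)$ shows that the integral of $\varphi$ over $|u-u_*|>1$ is $O(e^{-cn})$. The same holds for $\tilde\varphi$, by its Gaussian bound.

Let $|u-u_*|\le1$. The vectors $F_\theta(u)$ and $F_\theta(u;z)$ are $O(q)$ and differ by $O(q^2)$. The second-order Taylor expansion of $J_\theta(\cdot\,;z)$ at $\mu_\theta$ has error $O(q^3)$, and the two log-determinants differ by $O(q)$. Therefore
\begin{equation}\label{eq:pointwise}
|\varphi-\tilde\varphi|\le\max(\varphi,\tilde\varphi)\,|\log\varphi-\log\tilde\varphi|\le C(q+nq^3)e^{-cnq^2}.
\end{equation}
For $p=0,1$ this gives $s^p|\varphi-\tilde\varphi|\le C\eps^{p+1}e^{-cnq^2/2}$. Summing over shells with \eqref{eq:doubling} gives
\[
\int e^{-cnq^2/2}\,du\,d\pi\le C\eps^N\pi\{r\le\eps\}\le CZ.
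\]
The tails are negligible because $Z\ge c\eps^C$, so
\[
\int s^p|\varphi-\tilde\varphi|\le C\eps^{p+1}Z\qquad(p=0,1).
\]
The case $p=0$ gives $\int\varphi=Z\{1+O(\eps)\}$ and proves (c). The case $p=1$, together with \eqref{eq:moments}, gives for the $\theta$-marginals
\begin{equation}\label{eq:weighted}
\int s\,d|\Pi-w_z|\le C\eps^2.
\end{equation}

\medskip\noindent\emph{Step 5: the exact objective.} At $z=z_n$,
\[
\nabla\E(z)=\int\nabla J_\theta(z)\,dw_z+\int\nabla J_\theta(z)\,d(\Pi-w_z)+O(\eps^2).
\]
By Theorem~\ref{thm:exact}(a), the first term equals $\bar R=O(\int s^2dw_z)=O(\eps^2)$. The second is $O(\eps^2)$ by \eqref{eq:weighted}, because $\nabla J_\theta(z)=O(s)$.

On $U$ we have $\nabla^2J_\theta=L_\theta^\top L_\theta+\nabla^2\ell+O(r+\delta_0)$. Also $\int r\,d\Pi=O(\eps)$, by \eqref{eq:moments} and \eqref{eq:weighted}. For small $\delta_0$ and large $n$, $\E$ is therefore uniformly strongly convex on $U$. Its minimiser there is within $C|\nabla\E(z_n)|\le C\eps^2$ of $z_n$, which proves (b).

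\medskip\noindent\emph{Step 6: optimality.} Take $N=1$, a single parameter value, $F(u)=u+e^u-1$ and $\ell(u)=e^u-u-1$. Then (H1)--(H3) hold with $u_*=0$. We have $z_n=0$, $J''(0)=5$ and $J'''(0)=7$. Since $\E'(u)=J'(u)-n^{-1}e^u/(1+e^u)$, we obtain $u_n=1/(10n)+O(n^{-2})$.

For $u=\eps x$ with $x$ fixed, $(\varphi/\tilde\varphi-1)/\eps\to x/2-7x^3/6$, which is an odd function. By \eqref{eq:pointwise} and dominated convergence, the total variation distance is asymptotic to $\frac12\eps\,\mathbb{E}|X/2-7X^3/6|$, where $X\sim N(0,1/5)$.
\end{proof}

\section*{S3\quad The damping threshold}

\begin{proof}[Proof of Theorem~\ref{thm:damping}]
\emph{Step 1: the limiting map.} Put $\eps=n^{-1/2}$ and $\psi(\theta)=m_\theta(z)-\eps^2\log\{\pi(\theta)\rho_\theta(z)\}$, so that $\tilde p\propto e^{-\psi/\eps^2}$. Let $(\eps,z)$ be near $(0,u_*)$. By compactness and the implicit function theorem, $\psi$ has a unique minimiser $\hat\theta$, with positive definite Hessian $\mathcal I$. Both are smooth functions of $(\eps^2,z)$.

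The nodes are $\theta_k=\hat\theta+\eps x_k$, where $x_k=\mathcal I^{-1/2}t_k$, and
\[
\eps^{-2}\{\psi(\theta_k)-\psi(\hat\theta)\}=\int_0^1(1-\tau)\,x_k^\top\nabla^2\psi(\hat\theta+\tau\eps x_k)\,x_k\,d\tau .
\]
The right side is smooth through $\eps=0$, where it equals $|t_k|^2/2$. The normalised weights $w_k$ are therefore smooth in $(\eps,z)$, and $\sum_kw_kx_k=0$ at $\eps=0$. For any smooth $a(\theta,z)$, the $\eps$-derivative of $\sum_kw_ka(\theta_k,z)$ at $\eps=0$ is
\[
a\sum_k\partial_\eps w_k+\nabla_\theta a^\top\sum_kw_kx_k=0.
\]
Apply this to the entries of $P_\theta$ and $P_\theta\mu_\theta$. In the $C^1$ norm near $u_*$, we obtain
\begin{equation}\label{eq:limitmap}
T=T_\infty+O(n^{-1}),\qquad T_\infty(z)=\mu_{\theta^\dagger(z)}(z),
\end{equation}
where $\theta^\dagger(z)$ minimises $m_\theta(z)$.

\medskip\noindent\emph{Step 2: case (a).} If $T_\infty(u_*)=u_*$, then
\[
J_{\theta^\dagger}(u_*)=m_{\theta^\dagger}(u_*)<m_{\theta_*}(u_*)\le J_{\theta_*}(u_*),
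\]
which contradicts minimality. So $|T_\infty(z)-z|$ is bounded away from zero near $u_*$, and (a) follows from \eqref{eq:limitmap}.

\medskip\noindent\emph{Step 3: case (b).} The identities $J_\theta(z;z)=J_\theta(z)$ and $\nabla_uJ_\theta(z;z)=\nabla J_\theta(z)$ hold for all $(z,\theta)$. The second shows that $T_\infty(u_*)=u_*$. Differentiating both identities shows that, at $u=z=u_*$ and $\theta=\theta_*$, the gradient of $J_\theta(u;z)$ in $(u,\theta)$ has derivatives
\[
\begin{pmatrix}P&B\\B^\top&E\end{pmatrix}\ \text{with respect to }(u,\theta),\qquad
\begin{pmatrix}H-P\\0\end{pmatrix}\ \text{with respect to }z.
\]
The first matrix is positive definite, because $P$ is positive definite and $E-B^\top P^{-1}B$ is the Hessian of $m_\theta(u_*)$. Hence $\tilde P$ is positive definite, and so is $\tilde H$ by assumption.

The gradient vanishes at $(T_\infty(z),\theta^\dagger(z))$ for all $z$ near $u_*$. Implicit differentiation gives
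\[
DT_\infty(u_*)=\tilde P^{-1}(P-H)=I-\tilde P^{-1}\tilde H.
\]
In the norm defined by $\tilde P$, the derivative of the damped limiting map has norm $\max_\lambda|1-\gamma\lambda|$, where $\lambda$ ranges over the eigenvalues of $\tilde P^{-1}\tilde H$. These are all positive.

For $\gamma<2/\lambda_{\max}$ this norm is below one. By \eqref{eq:limitmap}, for large $n$ the damped map is then a uniform contraction on a fixed ball about $u_*$, and it moves the centre by $O(n^{-1})$. It therefore maps the ball into itself and has a unique fixed point $z_n=u_*+O(n^{-1})$ there. Fixed points do not depend on $\gamma$, so one such $\gamma$ determines $U$. The formula for $DT(z_n)$ follows from \eqref{eq:limitmap}. For $\gamma>2/\lambda_{\max}$ and large $n$, it gives the damped map an eigenvalue of modulus greater than one.

\medskip\noindent\emph{Step 4: the exact objective.} The function $J_\theta(u)$ is coercive in $u$, uniformly in $\theta$. The function $|\det L_\theta|e^{-J_\theta}$ is integrable, by the change of variables $u\mapsto F_\theta(u)$. So $\Pi$ has exponentially small mass outside any neighbourhood of $(u_*,\theta_*)$. Laplace's method at a non-degenerate interior minimum \citep{Tierney1986} gives
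\[
\int(\theta-\theta_*)\,d\Pi=O(n^{-1}),\qquad\int|\theta-\theta_*|^2\,d\Pi=O(n^{-1}).
\]
Hence $\E=J_{\theta_*}+O(n^{-1})$ in $C^2(U)$. Since $H$ is positive definite, for small $U$ the minimiser of $\E$ in $U$ is unique and equals $u_*+O(n^{-1})$.
\end{proof}

\section*{S4\quad Arbitrary dynamics and the corrected rule}

\begin{proof}[Proof of Proposition~\ref{prop:universal}]
Take $n=1$, $\theta\sim N(0,I/2)$ and $u=(x,v_1,v_2)$. Put
\[
F_\theta(u)=\big(x-\theta,\ v_1,\ v_2-s_\theta(x)v_1\big),\qquad s_\theta(x)=\big(3e^{|\theta-3g(x)|^2}-2\big)^{1/2},
\]
and $\ell(u)=v_2^2/2$. Each $F_\theta$ is a diffeomorphism with Jacobian determinant one. At $z=(x,0,0)$ we have $\mu_\theta=(\theta,0,0)$, $m_\theta=0$ and
\[
P_\theta=I\oplus\begin{pmatrix}1+s_\theta^2&-s_\theta\\-s_\theta&2\end{pmatrix},\qquad\det P_\theta=2+s_\theta^2 .
\]
Hence $\tilde p(\theta)\propto\exp\{-|\theta|^2-\frac12|\theta-3g(x)|^2\}$, which is the stated Gaussian density, and $s_\theta^2$ is integrable against it. Exact integration and adaptive nodes both give $\int\theta\,dw_z=g(x)$. So $T(z)=(g(x),0,0)$.

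Since $\ell$ is quadratic, any fixed point satisfies $\nabla\bar J=0$. Taking the inner product with $(0,v_1,v_2)$ gives
\[
v_1^2+\int(v_2-s_\theta v_1)^2\,dw_z+v_2^2=0,
\]
so $v_1=v_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We use Theorem 3.2 of \citet{Absil2005}. It states that if $\Phi$ is real-analytic, if for some $c>0$ a sequence satisfies
\[
\Phi(z^{(l)})-\Phi(z^{(l+1)})\ge c\,|\nabla\Phi(z^{(l)})|\,|z^{(l+1)}-z^{(l)}|,
\]
and if $\Phi(z^{(l+1)})=\Phi(z^{(l)})$ implies $z^{(l+1)}=z^{(l)}$, then the sequence converges or its norm tends to infinity.

Take $\Phi=\bar J$, which includes the case of a single $J_k$. It is analytic. It is also coercive, because diffeomorphisms are proper and the $\ell_k$ are bounded below. The iterates therefore stay in a compact sublevel set, on which $cI\preceq S\preceq CI$.

All trial steps lie in a larger ball, on which $\nabla\Phi$ is Lipschitz. So the line search succeeds for every $\gamma$ below a fixed positive threshold. Consequently
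\[
\Phi(z^{(l)})-\Phi(z^{(l+1)})\ge c|\nabla\Phi(z^{(l)})|^2,\qquad|z^{(l+1)}-z^{(l)}|\le C|\nabla\Phi(z^{(l)})|.
\]
These inequalities give both hypotheses of the cited theorem, so the iterates converge. Summing the first inequality shows that the limit is stationary. The weights \eqref{eq:nodeweights} are continuous in the $z_k$, so they converge too.
\end{proof}

\section*{S5\quad The logistic growth model}

\begin{proof}[Proof of Proposition~\ref{prop:diffeo}]
By Hadamard's theorem, a proper $C^1$ map of $\R^N$ with everywhere invertible Jacobian is a diffeomorphism \citep{Gordon1972}. The Jacobian of $f$ is block lower triangular in time, and its first diagonal block is the identity. Each later diagonal block has non-positive off-diagonal entries and positive row sums $h^{-1}+(\alpha/K)e^{v_{t,i}}$. It is therefore strictly diagonally dominant, and hence invertible.

For properness, write the last sum in \eqref{eq:logistic} as $\sum_{j\ne i}G_{ij}(e^{v_{t,j}-v_{t,i}}-1)$. This is non-negative where $v_t$ is largest and non-positive where $v_t$ is smallest. Hence
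\begin{align*}
\max v_t&\le\max v_{t-1}+h(\alpha+\|f\|_\infty),\\
\min v_t&\ge\min v_{t-1}-h\{\|f\|_\infty+(\alpha/K)e^{\max v_t}\}.
\end{align*}
By induction on $t$, a bound on $f(v)$ gives a bound on $v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logistic}]
Let $u_*=F_{\theta_*}^{-1}(0)$. Then $v=u_*+O_p(n^{-1/2})$, and so $y_j/n=a_je^{u_{*j}}+O_p(n^{-1/2})$. Work on an event of probability at least $1-\beta$ on which these errors are at most $Cn^{-1/2}$. The proposed starting point is then within $Cn^{-1/2}$ of $u_*$.

The normalised likelihood term is
\[
\ell(u)=\sum_j\big\{a_j(e^{u_j}-e^{u_{*j}})-(y_j/n)(u_j-u_{*j})\big\}.
\]
It is convex, it is uniformly strongly convex on the unit ball about $u_*$, and $|\nabla\ell(u_*)|\le Cn^{-1/2}$. For large $n$ it follows that
\[
\ell(u)\ge c\min(|u-u_*|,1)^2-C/n,
\]
which gives (H1). Since $r_\theta$ is bounded, we have $r_\theta\le|F_\theta(u)|+C\min(|u-u_*|,1)$, and the same holds with $F_\theta(u;u_*)$ in place of $F_\theta(u)$. This gives (H2).

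The residual $f(u_*)$ is affine in $\vartheta=(\alpha,\alpha/K,\xi)$ and vanishes at $\vartheta_*$. So $r_\theta$ is comparable to $|A(\vartheta-\vartheta_*)|$ for a fixed matrix $A$, of any rank. Contracting the box towards $\vartheta_*$ by a factor $j\ge1$ shows that, within the box,
\[
\mathrm{vol}\{|A(\vartheta-\vartheta_*)|\le jt\}\le j^3\,\mathrm{vol}\{|A(\vartheta-\vartheta_*)|\le t\}.
\]
The prior density is bounded above and below, so (H3) follows.
\end{proof}

\section*{S6\quad The counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: the model.} Take $h=\alpha=1$, $\xi=0$, and the two values $K=e^{k\delta}$ for $k=0,1$. Here $\delta>0$ is a small rational number. The two sites $i=1,2$ have constants
\[
(a_1,b_1)=(4,\tfrac38),\qquad(a_2,b_2)=(28,1),\qquad p_i=a_i+4,
\]
and positive integer weights $\kappa_i$ to be chosen later. Site $i$ has initial state $-\delta b_i$, noise precision $n\kappa_i$, exposure $n\kappa_ia_i$ and count $n\kappa_i(a_i+2\delta b_i)$. We restrict $n$ to values that make the counts integers.

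Dropping the index $i$, a site contributes $\kappa J_k(v)$ to the cost, where $J_k=\frac12f_k^2+\ell$ and
\[
f_k(v)=v+e^{v-k\delta}-1+\delta b,\qquad\ell(v)=ae^v-(a+2\delta b)v.
\]
For Gaussian observations use $\ell(v)=\frac a2(v-2\delta b/a)^2$ instead. In both cases $\ell$ is convex, $\ell''(0)=a$, and $\ell'(v)=av-2\delta b+O(v^2)$.

With $X=e^{v-k\delta}$ we have $f_k\ge\log X+X-1$. Since $X\log X\ge X-1$,
\[
J_k''\ge(1+X)^2+X(\log X+X-1)\ge2X+2X^2>0.
\]
This proves (a).

\medskip\noindent\emph{Step 2: one site with fixed weights.} Let $\mu_k$, $P_k$ and $m_k$ be the linearised quantities for $J_k$, and give the two values of $K$ the weights $(w_0,w_1)=(1-w,w)$. The precision matrices are diagonal, so each rule acts site by site, as $z\leftarrow z+\gamma V(z,w)$. For Type II, Type I, and Type II without $\bar R$, the function $V$ is respectively
\[
\frac{\sum_kw_kP_k(\mu_k-z)}{\sum_kw_kP_k},\qquad\sum_kw_k(\mu_k-z),\qquad-\frac{\sum_kw_kJ_k'(z)}{\sum_kw_kP_k}.
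\]
By convexity of the linearised cost, $\mu_k-z$ has the sign of $-J_k'(z)$. In every case, therefore, all real zeros of $V(\cdot,w)$ lie between the minimisers of $J_0$ and $J_1$.

Put $z=\delta x$ with $|x|\le1$. Below, $O(\delta^j)$ denotes $\delta^j$ times a function that is analytic in $(x,w,\delta)$, so the expansions may be differentiated in $x$ and $w$. We have $f_k(z)=\delta(2x-k+b)+O(\delta^2)$, $f_k'(z)=2+O(\delta)$ and $f_k''(z)=1+O(\delta)$. Substitution in $J_k'$ and in the mode equation gives
\[
J_k'(z)=\delta(px-2k)+O(\delta^2),\qquad\mu_k=\frac{2k\delta}p+O(\delta^2),\qquad P_k=p+O(\delta).
\]
So both minimisers lie in $(-\delta,\delta)$, and for all three rules
\[
V(\delta x,w)=\delta(2w/p-x)+O(\delta^2).
\]
For small $\delta$ and each $w\in[0,1]$, the function $V(\cdot,w)$ thus has exactly one real zero,
\[
z(w)=2\delta w/p+O(\delta^2).
\]
Put $\lambda(w)=-\partial_zV(z(w),w)=1+O(\delta)$. Differentiating $V(z(w),w)=0$ gives $\partial_wV=\lambda z'(w)$.

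Since $J_0'(0)=0$, we have $z(0)=0$ and $\mu_0(0)=0$ exactly. Theorem~\ref{thm:exact}(a) gives $P_0(\mu_0-z)=-J_0'(z)+O(z^2)$. Hence, for all three rules,
\begin{equation}\label{eq:lambda}
\lambda(0)=J_0''(0)/P_0(0)=1+\delta b/p .
\end{equation}

\medskip\noindent\emph{Step 3: the effect of one site on the weights.} By the envelope theorem,
\[
m_k'(z)=\{f_k+f_k'(\mu_k-z)\}\,f_k''\,(\mu_k-z)=\delta^2\Big(b-\frac{ka}p\Big)\Big(\frac{2k}p-x\Big)+O(\delta^3).
\]
Let $\phi=m_0-m_1$. Then
\[
\phi'(\delta x)=\delta^2\Big\{\frac2p\Big(\frac ap-b\Big)-\frac{ax}p\Big\}+O(\delta^3),
\]
and so
\begin{equation}\label{eq:slope}
g(w):=\frac d{dw}\phi(z(w))=\frac{4\delta^3}{p^2}\Big\{\frac ap(1-w)-b\Big\}+O(\delta^4).
\end{equation}

\medskip\noindent\emph{Step 4: combining the sites.} The constants satisfy
\[
\frac{a_1}{p_1}-b_1=\frac18,\qquad\frac{a_2}{p_2}-b_2=-\frac18,\qquad\frac{b_1}{p_1}=\frac3{64}>\frac1{32}=\frac{b_2}{p_2}.
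\]
Fix $\delta$ small. By \eqref{eq:lambda} and \eqref{eq:slope}, both $g_i$ are strictly decreasing on $[0,1]$, and
\[
g_1(0)>0>g_2(0),\qquad\lambda_1(0)>\lambda_2(0)>0.
\]
Choose $\kappa_1/\kappa_2$ strictly between $\lambda_2|g_2|/(\lambda_1g_1)$ and $|g_2|/g_1$, both evaluated at $w=0$. By monotonicity and continuity, there is a small $w_*\in(0,1)$ such that
\begin{equation}\label{eq:signs}
\sum_i\kappa_ig_i(w)<0\quad\text{for all }w\in[0,1],\qquad\sum_i\kappa_i\lambda_i(w_*)g_i(w_*)>0.
\end{equation}

By \eqref{eq:weights}, the INLA weight $w(z)$ of the node $k=1$ has log-odds
\[
\Lambda(z)=\log(\pi_1/\pi_0)+n\sum_i\kappa_i\phi_i(z_i)+\chi(z),
\]
where $\chi=\log(\rho_1/\rho_0)$ is analytic and does not depend on $n$. The fixed points are exactly the points $z(w)=(z_1(w),z_2(w))$ for which
\[
\Lambda(z(w))=\log\{w/(1-w)\}.
\]
By \eqref{eq:signs}, $\frac d{dw}\Lambda(z(w))=n\sum_i\kappa_ig_i(w)+O(1)$ is negative on $[0,1]$ for large $n$. The right side of the equation increases from $-\infty$ to $\infty$, so there is exactly one solution. Choose the prior odds $\pi_1/\pi_0$ to make this solution $w_*$, and put $z_*=z(w_*)$.

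The update is $z\leftarrow z+\gamma\mathcal V(z)$, where $\mathcal V_i(z)=V_i(z_i,w(z))$. Its Jacobian $A=D\mathcal V(z_*)$ is
\[
A=-\operatorname{diag}(\lambda_1,\lambda_2)\big\{I-w_*(1-w_*)\,z'(w_*)\nabla\Lambda^\top\big\}.
\]
Therefore
\begin{align*}
\det A&=\lambda_1\lambda_2\Big\{1-w_*(1-w_*)\frac d{dw}\Lambda(z(w))\Big|_{w_*}\Big\}>0,\\
\operatorname{tr}A&=-\lambda_1-\lambda_2+w_*(1-w_*)\Big\{n\sum_i\kappa_i\lambda_ig_i+O(1)\Big\}.
\end{align*}
The trace is positive for large $n$, by \eqref{eq:signs}. Both eigenvalues of $A$ thus have positive real part, which proves (b).

\medskip\noindent\emph{Step 5: non-convergence.} Suppose that the iterates $z^{(l)}$ converge to $\bar z$. If $\mathcal V(\bar z)\ne0$, then $(z^{(l+1)}-z^{(l)})^\top\mathcal V(\bar z)\ge c\gamma_l$ for large $l$, which contradicts $\sum_l\gamma_l=\infty$. So $\bar z=z_*$.

By (b), the Lyapunov equation $A^\top Y+YA=I$ has a positive definite solution $Y$. For $x=z-z_*$ small enough and every $\gamma>0$,
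\[
|x+\gamma\mathcal V(z)|_Y^2\ge|x|_Y^2+2\gamma x^\top Y\mathcal V(z)\ge|x|_Y^2+\tfrac12\gamma|x|^2 .
\]
Near $z_*$, the $Y$-distance to $z_*$ therefore never decreases. So the iterates can converge only by reaching $z_*$ exactly.

For a given sequence $(\gamma_l)$, the map $z^{(0)}\mapsto z^{(l)}$ is real-analytic on $\R^2$. It is not constant, because its Jacobian at $z_*$ is $\prod_{j<l}(I+\gamma_jA)$, which is invertible. The preimage of $z_*$ under this map is thus a null set. Taking the union over $l$ proves (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Absil et~al.(2005)]{Absil2005}
Absil, P.-A., Mahony, R. and Andrews, B. (2005). Convergence of the iterates of descent methods for analytic cost functions. \emph{SIAM Journal on Optimization}, 16, 531--547.

\bibitem[Anderka et~al.(2024)]{Anderka2024}
Anderka, R., Deisenroth, M.~P. and Takao, S. (2024). Iterated INLA for state and parameter estimation in nonlinear dynamical systems. In \emph{Uncertainty in Artificial Intelligence}. arXiv:2402.17036.

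\bibitem[Aravkin et~al.(2013)]{Aravkin2013}
Aravkin, A.~Y., Burke, J.~V. and Pillonetto, G. (2013). Robust and trend following Student's t Kalman smoothers. arXiv:1303.5588.

\bibitem[Blackman et~al.(2026)]{Blackman2026}
Blackman, L., Belmont, J., Bouchet, P.~J., Illian, J., Jones, E.~L. and Lindgren, F. (2026). Incorporating non-linear mechanistic dynamics into spatio-temporal models via the SPDE approach. arXiv:2611.36013.

\bibitem[Breslow and Clayton(1993)]{Breslow1993}
Breslow, N.~E. and Clayton, D.~G. (1993). Approximate inference in generalized linear mixed models. \emph{Journal of the American Statistical Association}, 88, 9--25.

\bibitem[Gaudlitz and Wang(2026)]{Gaudlitz2026}
Gaudlitz, S. and Wang, S. (2026). Bernstein--von Mises theorems for Bayesian probabilistic numerics. arXiv:2609.04124.

\bibitem[Ghosal et~al.(2000)]{Ghosal2000}
Ghosal, S., Ghosh, J.~K. and van der Vaart, A.~W. (2000). Convergence rates of posterior distributions. \emph{Annals of Statistics}, 28, 500--531.

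\bibitem[Gordon(1972)]{Gordon1972}
Gordon, W.~B. (1972). On the diffeomorphisms of Euclidean space. \emph{American Mathematical Monthly}, 79, 755--759.

\bibitem[Gu(1992)]{Gu1992}
Gu, C. (1992). Cross-validating non-Gaussian data. \emph{Journal of Computational and Graphical Statistics}, 1, 169--179.

\bibitem[Helin and Kretschmann(2022)]{Helin2022}
Helin, T. and Kretschmann, R. (2022). Non-asymptotic error estimates for the Laplace approximation in Bayesian inverse problems. \emph{Numerische Mathematik}, 150, 521--549.

\bibitem[Lindgren et~al.(2011)]{Lindgren2011}
Lindgren, F., Rue, H. and Lindstr\"om, J. (2011). An explicit link between Gaussian fields and Gaussian Markov random fields: the stochastic partial differential equation approach. \emph{Journal of the Royal Statistical Society B}, 73, 423--498.

\bibitem[Lindgren et~al.(2024)]{Lindgren2024}
Lindgren, F., Bachl, F., Illian, J., Suen, M.~H., Rue, H. and Seaton, A.~E. (2024). inlabru: software for fitting latent Gaussian models with non-linear predictors. arXiv:2407.00791.

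\bibitem[Lindstrom and Bates(1990)]{Lindstrom1990}
Lindstrom, M.~J. and Bates, D.~M. (1990). Nonlinear mixed effects models for repeated measures data. \emph{Biometrics}, 46, 673--687.

\bibitem[Rue et~al.(2009)]{Rue2009}
Rue, H., Martino, S. and Chopin, N. (2009). Approximate Bayesian inference for latent Gaussian models by using integrated nested Laplace approximations. \emph{Journal of the Royal Statistical Society B}, 71, 319--392.

\bibitem[Schillings et~al.(2020)]{Schillings2020}
Schillings, C., Sprungk, B. and Wacker, P. (2020). On the convergence of the Laplace approximation and noise-level-robustness of Laplace-based Monte Carlo methods for Bayesian inverse problems. \emph{Numerische Mathematik}, 145, 915--971.

\bibitem[Simpson et~al.(2016)]{Simpson2016}
Simpson, D., Illian, J.~B., Lindgren, F., S{\o}rbye, S.~H. and Rue, H. (2016). Going off grid: computationally efficient inference for log-Gaussian Cox processes. \emph{Biometrika}, 103, 49--70.

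\bibitem[Tierney and Kadane(1986)]{Tierney1986}
Tierney, L. and Kadane, J.~B. (1986). Accurate approximations for posterior moments and marginal densities. \emph{Journal of the American Statistical Association}, 81, 82--86.

\bibitem[Wood(2008)]{Wood2008}
Wood, S.~N. (2008). Fast stable direct fitting and smoothness selection for generalized additive models. \emph{Journal of the Royal Statistical Society B}, 70, 495--518.

\bibitem[Wood(2011)]{Wood2011}
Wood, S.~N. (2011). Fast stable restricted maximum likelihood and marginal likelihood estimation of semiparametric generalized linear models. \emph{Journal of the Royal Statistical Society B}, 73, 3--36.

\end{thebibliography}

\end{document}
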